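# A short proof of the Damek–Dyszewski theorem on tails of iterated random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damek and Dyszewski found the tail of the solution of $R\overset d=\Psi(R)$ when $\Psi(x)\approx Ax$ and $\log A_+$ has a convolution equivalent tail. We give a short proof from first principles. A contraction estimate bounds the tail of $|R|$ from above, and Fatou's lemma bounds the tails of $R$ and $-R$ from below. The two lower bounds add up to the upper bound, so all three are exact. We also replace the theorem's criterion for weak tail equivalence, which omits a hypothesis, by a necessary and sufficient one.

## 1. The theorem

Let $\Psi:\mathbb R\to\mathbb R$ be a random Lipschitz function, and let $A\in\mathbb R$ and $B\ge0$ be random variables on the same space. The three may be dependent. Fix $\alpha>0$, let $A'$ be an independent copy of $A$, and put
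$$
H(t)=\mathbb P(A>t),\qquad \mu_\pm=\mathbb E A_\pm^\alpha,\qquad \mu=\mu_++\mu_-,\qquad \Phi(x)=\Psi(x)-Ax .
$$
Unspecified limits are taken as $t\to\infty$. The hypotheses are those of [3, Theorem 4.1].

**(H1)** $\mathbb E\log \operatorname{Lip}(\Psi)\in[-\infty,0)$.

**(H2)** $\mu<1$, the function $H$ is positive, $H(t/y)/H(t)\to y^\alpha$ for every $y>0$, and
$$
\mathbb P(A_+A'_+>t)\sim 2\mu_+H(t). \tag{1}
$$

**(H3)** $\mathbb P(|A|\vee B>t)=O(H(t))$, and $|\Phi(x)|\le B\phi(|x|)$ for all $x$ in a nonempty closed set $S$. Here $\phi\ge0$ is locally bounded and $\phi(s)=o(s)$ as $s\to\infty$.

Let $\Psi_1,\Psi_2,\dots$ be independent copies of $\Psi$. Let $R_0$ be independent of them, and put $R_n=\Psi_n(R_{n-1})$.

**Theorem.** *Assume (H1)–(H3).*

**(i)** *The chain $R_n$ converges in law to a solution $R$ of*
$$
R\overset d=\Psi(R),\qquad R\text{ independent of }(\Psi,A,B),
$$
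*and this solution is unique in law.*

*Suppose that $\mathbb P(R\in S)=1$, as in [3], where $S$ is the support of $R$. Then:*

**(ii)** $\mathbb P(|R|>t)=O(H(t))$.

**(iii)** *$\mathbb P(|R|>t)\asymp H(t)$ if and only if $R$ is unbounded. This holds, in particular, if $\Psi$ is nondecreasing, $\mathbb P(A>t,\ \Phi(1)<-t)=o(H(t))$, and $\mathbb P(R\ge1)>0$.*

**(iv)** *If $\mathbb P(\pm\Psi(x)>t)/H(t)\to f_\pm(x)$ for all $x\in S$, then $\xi_\pm=\mathbb Ef_\pm(R)$ are finite and*
$$
\frac{\mathbb P(\pm R>t)}{H(t)}\longrightarrow
\frac{(1-\mu_+)\xi_\pm+\mu_-\xi_\mp}{(1-\mu_+-\mu_-)(1-\mu_++\mu_-)} .
$$

**A necessary correction.** Part (a) of [3, Theorem 4.1] is the second sentence of (iii) without the condition $\mathbb P(R\ge1)>0$. The proof there uses this condition tacitly, and the statement is false without it. Indeed, take $A>0$ satisfying (H2), $B=0$ and $\Psi(x)=Ax$. Jensen's inequality gives (H1), and the other hypotheses are immediate, but $R=0$. The first sentence of (iii) gives the conclusion of (a) in every case in which it is true. Parts (i), (ii) and (iv) are the remaining assertions of [3, Theorem 4.1], with no added hypotheses.

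## 2. Previous work and what is new

For $\Psi(x)=Ax+B$, Kesten [9] and Goldie [7] treated the case $\mathbb E|A|^\alpha=1$. Grey [8], improving a result of Grincevičius, treated the case in which $B$ dominates. In the present regime, Kevei [10] used implicit renewal theory when $B$ has a moment of order greater than $\alpha$. Li and Tang [11] treated independent $A$ and $B$, and Rivero [12] treated exponential functionals of Lévy processes. The map $\max(Ax,1)$ corresponds to the maximum of a random walk, for which see Zachary and Foss [13]. Dyszewski and Mikosch [4] later studied affine matrix recursions.

The general theorem is due to Damek and Dyszewski [3], and I know of no other proof in this generality. Their proof has three stages.

1. They prove upper and lower estimates for convolutions of tails (Lemmas 2.3, A.1 and A.2).
2. To obtain (ii), they dominate $|R|$ by an auxiliary perpetuity, construct a stochastic supersolution by Grey's method, and pass to the limit in a second Markov chain (Proposition 5.2).
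3. They apply the convolution estimates again to obtain four signed inequalities for upper and lower limits (Lemmas 5.3 and 5.4).

To describe the new proof, put
$$
D=\limsup\frac{\mathbb P(|R|>t)}{H(t)},\qquad
d_\pm=\liminf\frac{\mathbb P(\pm R>t)}{H(t)},
$$
$$
\overline f(x)=\limsup\frac{\mathbb P(|\Psi(x)|>t)}{H(t)},\qquad
\underline f_\pm(x)=\liminf\frac{\mathbb P(\pm\Psi(x)>t)}{H(t)} .
$$
These functions are measurable, since right-continuity lets us restrict $t$ to the rationals. All the tail assertions follow from two estimates:
$$
D\le\frac{\mathbb E\overline f(R)}{1-\mu}<\infty, \tag{U}
$$
$$
d_\pm\ge\mathbb E\underline f_\pm(R)+\mu_+d_\pm+\mu_-d_\mp . \tag{L}
$$

The simplifications are as follows.

- **One contraction gives both the order of the tail and the sharp upper constant.** Once the states below a high level are discarded, one step of the chain contracts tails measured against $H$. This removes the perpetuity, the supersolution and the second chain.
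- **Signs and convolution equivalence are separated.** Condition (1) is used once, for the unsigned bound (U). The signed bound (L) needs only Fatou's lemma and regular variation. No lower convolution estimate or signed upper estimate is required.

The proof uses no outside result about regular variation, convolution equivalence or perpetuities. It also gives two statements that are not in [3]: the bounds (U) and (L) when the limits $f_\pm$ need not exist, and the equivalence in (iii).

Several ingredients are borrowed. The majorant $|A|+\delta B$, the split of $R$ at a fixed level, the use of Fatou's lemma for lower limits and the final linear system appear in [3]. The symmetry argument in (4) below is classical [2, 6]. Measuring tails in a weighted supremum norm is the idea of Kesten's bound for subexponential laws [1, Chapter IV], and restricting to high levels is akin to Grey's conditioning [8]. Part (i) is standard [5], and we include the usual proof.

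## 3. The upper bound

We use the conventions that $t/0=\infty$ for $t>0$ and that tail functions vanish at $\infty$. Given a random variable $M\ge0$ and a level $v>0$, define
$$
T_vg(t)=\mathbb E\,g\big(v\vee (t/M)\big).
$$
If $g(s)=\mathbb P(X>s)$ with $X$ independent of $M$, then
$$
T_vg(t)=\mathbb P(MX>t,\ X>v). \tag{2}
$$

**Lemma.** *Suppose that $\mathbb P(M>t)=O(H(t))$ and $\mathbb EM^\alpha<\rho$. Then, for all sufficiently large $v$,*
$$
T_vH\le\rho H\quad\text{on }[v,\infty).
$$

*Proof.* Let $w\ge1$. If $0\le Y\le w$, then $H(t/Y)\le H(t/w)$, so bounded convergence gives
$$
\mathbb EH(t/Y)/H(t)\to\mathbb EY^\alpha. \tag{3}
$$
When $A_+A'_+>t>w^2$, at most one factor is $\le w$. By symmetry, (1) and (3),
$$
\begin{aligned}
\mathbb P(AA'>t,\ A>w,\ A'>w)
&=\mathbb P(A_+A'_+>t)-2\,\mathbb E[H(t/A);\,0<A\le w]\\
&=\big(2\,\mathbb E[A^\alpha;\,A>w]+o(1)\big)H(t).
\end{aligned}\tag{4}
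$$
Choose $C$ with $\mathbb P(M>s)\le CH(s)$ for $s\ge1$, and take $A'$ independent of $(A,M)$. Condition on $A'$ and use this bound at $s=w\vee(t/A')$ to get
$$
\mathbb P(MA'>t,\ M>w,\ A'>w)\le C\,\mathbb P(AA'>t,\ A>w,\ A'>w).
$$
Now split $T_wH(t)=\mathbb P(MA'>t,\ A'>w)$ according to whether $M\le w$. By (3) and (4),
$$
\limsup\frac{T_wH(t)}{H(t)}\le\mathbb EM^\alpha+2C\,\mathbb E[A^\alpha;\,A>w].
$$
Fix $w$ so large that the right side is less than $\rho$. Since $H$ is nonincreasing, for all large $v\ge w$ and all $t\ge v$ we have $T_vH(t)\le T_wH(t)\le\rho H(t)$. ∎

**Proof of (U).** Fix $\rho\in(\mu,1)$. The tail of $B$ is $O(H)$, so $\mathbb EB^\alpha<\infty$. Hence, for some $\delta\in(0,1)$,
$$
M=|A|+\delta B\quad\text{satisfies}\quad\mathbb EM^\alpha<\rho .
$$
The tail of $M$ is $O(H)$, because $M\le2(|A|\vee B)$. Take any $v$ so large that the Lemma applies and $\phi(s)\le\delta(s\vee v)$ for all $s\ge0$. Then
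$$
|\Psi(x)|\le M(|x|\vee v),\qquad x\in S. \tag{5}
$$
Put
$$
G(t)=\mathbb P(|R|>t),\qquad F_v(t)=\mathbb P(|\Psi(R)|>t,\ |R|\le v).
$$
For $x\in S$ and $|x|\le v\le t$, (5) gives $\mathbb P(|\Psi(x)|>t)\le\mathbb P(M>t/v)\le C_vH(t)$ with a constant $C_v$. Integrating in $x$ and using the reverse Fatou lemma, we get
$$
F_v\le C_vH\ \text{ on }[v,\infty),\qquad
\limsup F_v(t)/H(t)\le\mathbb E\overline f(R). \tag{6}
$$

The fixed point equation, (5) and (2) give $G\le F_v+T_vG$. The operator $T_v$ only uses values on $[v,\infty]$. So, by the Lemma, for any constants $\varepsilon,K\ge0$,
$$
G\le\varepsilon+KH\ \text{ on }[v,\infty)
\quad\Longrightarrow\quad
G\le\varepsilon+F_v+\rho KH\ \text{ on }[v,\infty). \tag{7}
$$

First apply (7) with $\varepsilon>0$ and $K=\sup_{t\ge v}(G(t)-\varepsilon)_+/H(t)$. This $K$ is finite, since $G(t)\to0$ and $H$ is bounded away from zero on bounded intervals. By (6) we get $K\le C_v+\rho K$, that is, $K\le C_v/(1-\rho)$. Letting $\varepsilon\downarrow0$ shows that
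$$
K_v:=\sup_{t\ge v}G(t)/H(t)<\infty .
$$

Now apply (7) with $\varepsilon=0$ and $K=K_v$. By (6),
$$
D\le\mathbb E\overline f(R)+\rho K_v .
$$
Let $v\to\infty$, so that $K_v\downarrow D<\infty$, and then let $\rho\downarrow\mu$. This gives $(1-\mu)D\le\mathbb E\overline f(R)$.

Finally, $G=O(H)$ implies $\mathbb E|R|^\alpha<\infty$, and (5) implies $\overline f(x)\le\text{const}\cdot(1+|x|^\alpha)$ on $S$. Thus $\mathbb E\overline f(R)<\infty$. ∎

## 4. The lower bound

**Proof of (L).** Let $\nu$ be the law of $R$, and fix $v>0$. The fixed point equation and Fubini's theorem give
$$
\mathbb P(R>t)=\int_{|x|\le v}\mathbb P(\Psi(x)>t)\,\nu(dx)+\mathbb E\,\nu(E_t),
\qquad E_t=\{x:|x|>v,\ \Psi(x)>t\}. \tag{8}
$$
Fix a realization of $(\Psi,A,B)$. By (H3), $\Psi(x)=Ax+o(|x|)$ as $|x|\to\infty$ in $S$. Let $0<a<|A|$. For large $t$, the set $E_t$ contains $S\cap(t/a,\infty)$ if $A>0$, and it contains $S\cap(-\infty,-t/a)$ if $A<0$. Using $H(t/a)/H(t)\to a^\alpha$ and then letting $a\uparrow|A|$, we obtain
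$$
\liminf\frac{\nu(E_t)}{H(t)}\ge A_+^\alpha d_++A_-^\alpha d_- .
$$
This also holds trivially when $A=0$.

Divide (8) by $H(t)$ and apply Fatou's lemma to both terms:
$$
d_+\ge\mathbb E[\underline f_+(R);\,|R|\le v]+\mu_+d_++\mu_-d_- .
$$
Let $v\to\infty$. The inequality for $d_-$ follows in the same way from $\mathbb P(-R>t)=\mathbb P(-\Psi(R)>t)$, where $-\Psi$ has asymptotic slope $-A$. ∎

## 5. Proof of the Theorem

**(i)** Fix $x_0\in S$ and put
$$
Z_n=\Psi_1\circ\dots\circ\Psi_n,\qquad
\Lambda_n=\prod_{k\le n}\operatorname{Lip}(\Psi_k),\qquad
\Delta_n=|\Psi_{n+1}(x_0)-x_0| .
$$
By (H1) and the strong law, there is $q\in(0,1)$ such that almost surely $\Lambda_n\le q^{2n}$ for large $n$. The $\Delta_n$ are identically distributed and have a finite $\alpha$th moment by (H2) and (H3). By Borel–Cantelli, almost surely $\Delta_n\le q^{-n}$ for large $n$. Since
$$
|Z_{n+1}(x_0)-Z_n(x_0)|\le\Lambda_n\Delta_n,\qquad
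|Z_n(R_0)-Z_n(x_0)|\le\Lambda_n|R_0-x_0|,
$$
$Z_n(R_0)$ converges almost surely to a limit $R$ that does not depend on $R_0$. As $R_n\overset d=Z_n(R_0)$, the chain converges in law to $R$.

By continuity, $R=\Psi_1(R')$, where $R'$ is the same limit built from $\Psi_2,\Psi_3,\dots$. So the law of $R$ solves the equation. Starting the chain from any other solution proves uniqueness.

**(ii)** This is contained in (U).

**(iii)** If $R$ is bounded, its tail eventually vanishes and is not comparable to $H$. In the other direction, (ii) and (L) show that $\mathbb P(|R|>t)\asymp H(t)$ whenever $\underline f_++\underline f_-$ is positive on a set of positive $\nu$-measure.

Let $b=\limsup\mathbb P(B>t)/H(t)$, and let $x\in S\setminus\{0\}$ have sign $\sigma$. Since $\sigma\Psi(x)\ge A|x|-B\phi(|x|)$,
$$
\mathbb P(\sigma\Psi(x)>t)\ge\mathbb P(A|x|>2t)-\mathbb P(B\phi(|x|)>t).
$$
Hence $\underline f_\sigma(x)\ge(|x|/2)^\alpha-b\,\phi(|x|)^\alpha$, which is positive for all large $|x|$. This settles the case of unbounded $R$.

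Under the hypotheses of the second sentence, every $x\ge1$ satisfies
$$
\mathbb P(\Psi(x)>t)\ge\mathbb P(A+\Phi(1)>t)\ge H(2t)-\mathbb P(A>t,\ \Phi(1)<-t).
$$
So $\underline f_+\ge2^{-\alpha}$ on $[1,\infty)$, which has positive $\nu$-measure.

**(iv)** Now $\underline f_\pm=f_\pm$ and $\overline f=f_++f_-$ on $S$. By (U), the numbers $\xi_\pm$ and $d_\pm$ are finite. Add the two inequalities (L), and then use $d_++d_-\le D$ and (U):
$$
\xi_++\xi_-\le(1-\mu)(d_++d_-)\le(1-\mu)D\le\xi_++\xi_- .
$$
Equality holds throughout. In particular $D=d_++d_-$, so
$$
\limsup\frac{\mathbb P(\pm R>t)}{H(t)}\le D-d_\mp=d_\pm ,
$$
and both limits exist. Both inequalities (L) must also be equalities:
$$
(1-\mu_+)d_+-\mu_-d_-=\xi_+,\qquad(1-\mu_+)d_--\mu_-d_+=\xi_- .
$$
The determinant of this system is $(1-\mu_+-\mu_-)(1-\mu_++\mu_-)>0$, and solving it gives the stated formula. ∎
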